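\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage{amssymb,amsmath,bbm,geometry,hyperref}
\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\kk}{\mathbbm{k}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\CC}{\mathbb{C}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Irr}{Irr}
\DeclareMathOperator{\Sd}{Sd}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[Tensor-reducible representations of PI Hopf algebras]{Tensor-reducible representations and the Chevalley property of PI Hopf algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

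\begin{abstract}
Let $H$ be a PI Hopf algebra with bijective antipode over an algebraically closed field of any characteristic, and let $V$ be a finite-dimensional irreducible module. We prove that tensoring with $V$ on the left preserves complete reducibility if and only if tensoring on the right does, and if and only if all tensor powers of $V\otimes V^{*}$ are completely reducible. These $V$ are exactly the finite-dimensional irreducible modules of a canonical Hopf quotient with the Chevalley property. Huang, Qi, Wu and Zhu obtained such results in characteristic zero, for affine Hopf algebras finite over a central Hopf subalgebra and with a Chevalley identity fiber. We also give a criterion by discriminant ideals, and a closed subgroup theorem, for an arbitrary identity fiber. The main theorem uses only a bound on the dimensions of the irreducible modules, and an example built from $\mathrm{OSp}(1|2)$ shows that it is false without one.
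\end{abstract}

\maketitle

\section*{Introduction}

Quantum groups at roots of unity and enveloping algebras in positive characteristic are basic examples of Hopf algebras satisfying a polynomial identity (PI) \cite{BG}. Their irreducible modules have bounded dimension, but a tensor product of two of them is often not completely reducible. When all tensor products of finite-dimensional irreducible modules are completely reducible, the Hopf algebra is said to have the \textit{Chevalley property} \cite{AEG}.

Huang--Qi--Wu--Zhu \cite{HQWZ} study this property one module at a time. A module $V$ is \textit{left tensor-reducible} if $V\otimes X$ is completely reducible for every irreducible $X$. \textit{Right tensor-reducible} modules are defined using $X\otimes V$, and \textit{tensor-reducible} means both. In this paper the base field $\kk$ is algebraically closed, and the modules $V$ and $X$ are finite-dimensional. For an affine PI algebra this excludes no irreducible module.

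The setting of \cite{HQWZ} is the following.
\begin{itemize}
\item[] (FinHopf) \textit{$H$ is an affine Hopf algebra, finitely generated as a module over a central Hopf subalgebra $C$.}
\end{itemize}
Each point $g$ of the algebraic group $\operatorname{maxSpec}C$ has a finite-dimensional \textit{fiber algebra} $H_g=H/\mathfrak{m}_gH$. The fiber $H_e$ at the identity is a Hopf algebra. Put
$$\Sd(g)=\sum_{V\in\Irr(H_g)}(\dim V)^2,\qquad \mathcal{V}_k=\{g\mid \Sd(g)<k\}.$$
In characteristic zero, $\mathcal{V}_k$ is the zero set of the discriminant ideal $D_k(H/C;\tr)$ for any Cayley--Hamilton trace, by Brown--Yakimov \cite[Theorem 4.1(b)]{BY}. The smallest nonempty $\mathcal{V}_k$ is the \textit{lowest discriminant subvariety} $\mathcal{V}_\ell$. It was studied in \cite{MWY} for basic $H_e$, and in \cite{HMQW} for $H_e$ with the Chevalley property.

Assume (FinHopf), that $\operatorname{char}\kk=0$, and that $H_e$ has the Chevalley property. Then \cite[Theorem 0.1(a)]{HQWZ} says that, for an irreducible $H_g$-module $V$, left and right tensor-reducibility are equivalent to each other, to the condition $g\in\mathcal{V}_\ell$, and to complete reducibility of $V\otimes V^*$. It is deduced there that $\mathcal{V}_\ell$ is a subgroup and defines a Hopf quotient with the Chevalley property. These hypotheses exclude the De Concini--Kac algebras $\mathcal{U}_\epsilon(\fg)$, all modular examples, and PI Hopf algebras with a small center, such as the group algebra of the infinite dihedral group.

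Our first result needs no central Hopf subalgebra, no condition on a fiber, and no restriction on the characteristic. It does not require $H$ to be affine or noetherian.

\begin{theorem}\label{A}
Let $H$ be a Hopf algebra with bijective antipode whose finite-dimensional irreducible modules have dimension at most $N$. (Such an $N$ exists if $H$ is PI.) Let $\ft(H)$ be the common annihilator of the left tensor-reducible irreducible modules.
\begin{itemize}
\item[(a)] For a finite-dimensional irreducible $H$-module $V$, the following are equivalent:
\begin{itemize}
\item[(i)] $V$ is tensor-reducible;
\item[(ii)] $V$ is left tensor-reducible;
\item[(iii)] $V$ is right tensor-reducible;
\item[(iv)] $\ft(H)V=0$;
\item[(v)] $(V\otimes V^*)^{\otimes n}$ is completely reducible for every $n$;
\item[(vi)] $(V\otimes V^*)^{\otimes n}$ is completely reducible for $n=2^{N^3+1}$.
\end{itemize}
\item[(b)] $\ft(H)$ is a Hopf ideal and $H/\ft(H)$ has the Chevalley property. A Hopf quotient $H/I$ has the Chevalley property if and only if $\ft(H)$ annihilates all finite-dimensional irreducible $H/I$-modules.
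\end{itemize}
\end{theorem}

If $H$ is affine PI, the last condition reads $\ft(H)\subseteq\sqrt{I}$. So $H/\ft(H)$ is then the largest semiprime Hopf quotient with the Chevalley property.

The second result returns to discriminants, with no hypothesis on $H_e$.

\begin{theorem}\label{B}
Let $(H,C)$ satisfy (FinHopf), in any characteristic, and let $s=|\Irr(H_e)|$.
\begin{itemize}
\item[(a)] For an irreducible $H_g$-module $V$, the following are equivalent:
\begin{itemize}
\item[(i)] $V$ is a tensor-reducible $H$-module;
\item[(ii)] $g\in\mathcal{V}_{\Sd(e)+1}$, and $V\otimes W$ is completely reducible for all $W\in\Irr(H_e)$;
\item[(iii)] $(V\otimes V^*)^{\otimes s}$ is completely reducible.
\end{itemize}
\item[(b)] The points $g$ for which some irreducible $H_g$-module is tensor-reducible form a closed subgroup $\mathcal{T}$ of $\operatorname{maxSpec}C$. Every $\mathcal{V}_k$ is a union of double cosets of $\mathcal{T}$.
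\item[(c)] Suppose $H_e$ has the Chevalley property. Then $\mathcal{T}=\mathcal{V}_\ell=\mathcal{V}_{\Sd(e)+1}$. An irreducible $H_g$-module $V$ is tensor-reducible if and only if $g\in\mathcal{V}_\ell$, and if and only if $V\otimes V^*$ is completely reducible. In particular, $H$ has the Chevalley property if and only if $\Sd$ is constant.
\end{itemize}
\end{theorem}

In characteristic zero, the first condition in (a)(ii) says that $D_{\Sd(e)+1}(H/C;\tr)$ annihilates $V$, and (c) is the result of \cite{HQWZ}. The changes in (a) and (b) are forced. The exponent $s$ cannot be lowered in general (Example \ref{ex1}), and $\mathcal{V}_\ell$ need not contain the identity, even over $\CC$ (Example \ref{ex2}). As an application, the tensor-reducible irreducible $\mathcal{U}_\epsilon(\fg)$-modules are the one-dimensional ones (Proposition \ref{DK}).

Conditions (i)--(v) of Theorem \ref{A} make sense without the bound $N$, and one might hope that they are always equivalent. The third result shows that they are not.

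\begin{theorem}\label{C}
There is a complex Hopf algebra with bijective antipode and a three-dimensional irreducible module $V$ such that $(V\otimes V^*)^{\otimes n}$ is completely reducible for all $n$, while $V^*\otimes V$ is not. In particular, $V$ is not right tensor-reducible.
\end{theorem}

Two points remain open. We do not know whether the equivalence of (ii) and (iii) alone survives without a bound. We also do not know the best exponent in (vi); Example \ref{ex1} gives the lower bound $(N+1)/2$ when $N$ is an odd prime.

The implication (v) $\Rightarrow$ (ii) is related to the stability of Jacobson radicals under Hopf actions. Such stability was proved by Linchenko \cite{Li} for involutory Hopf algebras in characteristic zero, which is the approach behind \cite{HQWZ}. Skryabin \cite{Sk11} proved it for cosemisimple Hopf algebras of subexponential growth acting on artinian algebras. In any characteristic, a fusion category acting on a finite module category preserves semisimple objects \cite[Proposition 4.6]{HS}. Our categories may have infinitely many simple objects and exponential growth. We use a maximum principle, suggested by Skryabin's device of maximizing a normalized rank \cite{Sk07}. The left-right symmetry comes from a noncommutative form of the fact that a closed submonoid of an algebraic group is a subgroup.

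Section \ref{s1} collects preliminaries. Theorems \ref{A}, \ref{B} and \ref{C} are proved in Sections \ref{s2}, \ref{s3} and \ref{s4}, respectively.

\section{Preliminaries}\label{s1}

We write $\Irr(A)$ for the set of isomorphism classes of finite-dimensional irreducible modules over an algebra $A$.

\subsection{Duals}
Let $H$ be a Hopf algebra with bijective antipode $S$. A finite-dimensional module $V$ has duals $V^*$ and ${}^*V$, defined using $S$ and $S^{-1}$. These are mutually inverse dualities that reverse tensor products. There are module maps $\kk\hookrightarrow V\otimes V^*$ and $V^*\otimes V\twoheadrightarrow\kk$ for $V\neq0$, and isomorphisms \cite[\S2.10]{EGNO}
\begin{equation}\label{adj}
\begin{aligned}
\Hom_H(X\otimes V,Y)&\cong\Hom_H(X,Y\otimes V^*),\\
\Hom_H(V^*\otimes X,Y)&\cong\Hom_H(X,V\otimes Y),\\
\Hom_H(V\otimes X,Y)&\cong\Hom_H(X,{}^*V\otimes Y).
\end{aligned}
\end{equation}
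By duality, $V$ is right tensor-reducible if and only if $V^*$ is left tensor-reducible.

\begin{lemma}\label{bidual}
If $V$ is irreducible and $V\otimes V^*$ or $V^*\otimes V$ is completely reducible, then $V^{**}\cong V$.
\end{lemma}
\begin{proof}
In the first case $0\neq\Hom_H(V\otimes V^*,\kk)\cong\Hom_H(V,V^{**})$. In the second, $0\neq\Hom_H(\kk,V^*\otimes V)\cong\Hom_H(V^{**},V)$.
\end{proof}

\subsection{Algebras with irreducible modules of bounded dimension}\label{charts}
Let $B$ be an algebra such that the members of $\Omega=\Irr(B)$ have bounded dimension and zero common annihilator. The sets $\Omega_\fa=\{U\mid\fa U\neq0\}$, for ideals $\fa$, are the open sets of a topology on $\Omega$. A subset is dense exactly when its common annihilator is zero.

For central $z$ put $\Omega_z=\Omega_{zB}$, $B_z=B[z^{-1}]$ and $R=Z(B)[z^{-1}]$. If $b\in B$ vanishes on $\Omega_z$, then $zb=0$. Hence $z$ kills the kernel of $B\to B_z$, and $B_z$ embeds in $\prod_{U\in\Omega_z}\End U$. In particular, $R$ is a ring of $\kk$-valued functions on $\Omega_z$. For an $R$-module $P$, let $P(U)=P\otimes_R\kk$ be its fiber at $U$.

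Call a nonempty $\Omega_z$ a \textit{chart} if $B_z$ is free of finite rank over $R$ and $B_z(U)\to\End U$ is bijective for all $U\in\Omega_z$. The nonvanishing locus of a nonzero $f\in R$ is again a chart. Passing to it is called \textit{shrinking}. The next lemma is a standard piece of PI theory.

\begin{lemma}\label{chart}
\begin{itemize}
\item[(a)] Every nonempty open subset of $\Omega$ contains a chart.
\item[(b)] On a chart, let $E$ be a subset of a free $R$-module $P$ of finite rank. After shrinking, $RE$ is a free direct summand of $P$.
\end{itemize}
\end{lemma}
\begin{proof}
(a) Let $d$ be the largest dimension of a member of $\Omega_\fa$. There is a multilinear polynomial $f(x_1,\dots,x_{d^2};y_1,\dots,y_m)$ with $m\geq1$, alternating in the $x_i$, whose values on $M_d(\kk)$ are scalar and not all zero \cite[\S13.5]{McR}. Being alternating, it vanishes on smaller matrices. The ideal $\fa$ maps onto $\End U$ for $U\in\Omega_\fa$, so we can choose $b_i,c_j\in\fa$ with $z=f(b;c)\neq0$.

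For $x\in B$, let $\lambda_i(x)$ be obtained from $f(b;c)$ by replacing $b_i$ with $x$. The elements $z$ and $\lambda_i(x)$ act by scalars on every $U\in\Omega$, and by zero unless $U\in\Omega_\fa$ and $\dim U=d$. So they are central. Cramer's rule gives $zx=\sum_i\lambda_i(x)b_i$ on every $U$, hence in $B$. For $U\in\Omega_z$, the $b_i$ map to a basis of $\End U$. Thus they form an $R$-basis of $B_z$, and $\Omega_z\subseteq\Omega_\fa$ is a chart.

(b) Choose $U$ at which the span of $E$ in $P(U)$ has the largest dimension, and choose $e_1,\dots,e_m\in E$ giving a basis of this span. After inverting a minor, the $e_i$ are part of a basis of $P$. The remaining coordinates of any element of $E$ vanish at every point, by maximality of $m$. So they are zero.
\end{proof}

\section{Tensor-reducible representations of PI Hopf algebras}\label{s2}

In this section $H$ and $N$ are as in Theorem \ref{A}.

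\subsection{A maximum principle}

\begin{proposition}\label{max}
Let $V\in\Irr(H)$ and $T=V\otimes V^*$. If $T^{\otimes n}$ is completely reducible for $n=2^{N^3+1}$, then $V$ is left tensor-reducible.
\end{proposition}
\begin{proof}
Since $\kk\hookrightarrow T$, the module $T^{\otimes j}$ is completely reducible for $j\leq n$. The sets $\Sigma_j$ of its irreducible summands increase with $j$, starting from $\Sigma_0=\{\kk\}$. By Lemma \ref{bidual}, ${}^*V\cong V^*$ and ${}^*T\cong T$.

Fix $X,Y\in\Irr(H)$ and a surjection $\pi:T\otimes X\to Y$. We show that $\pi$ splits. For a finite-dimensional module $M$ and $j\leq n$, put
$$\phi_j(M)=\sum_{U\in\Sigma_j}\dim U\cdot\dim\Hom_H(U\otimes Y,M).$$
By \eqref{adj}, this is the dimension of the largest submodule of $M\otimes Y^*$ that is a direct sum of members of $\Sigma_j$. Tensoring that submodule with $T^{\otimes i}$ gives
\begin{equation}\label{grow}
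\phi_{i+j}(T^{\otimes i}\otimes M)\geq(\dim T)^i\phi_j(M)\qquad(i+j\leq n).
\end{equation}
Each term of $\phi_j$ is subadditive on short exact sequences, because $\Hom$ is left exact.

For irreducible $Z$ we have $\dim Z\leq N$ and $\phi_j(Z)\leq N\dim Z$. So the ratio $\phi_j(Z)/\dim Z$ takes at most $N^3$ positive values as $j$ and $Z$ vary. Let $r_j$ be its maximum over $Z\in\Irr(H)$. Since $\phi_0(Y)=1$, we have $0<r_0\leq r_1\leq\cdots$. Consider the indices $2^{t+1}-2$ for $0\leq t\leq N^3$. Two consecutive ones give the same value, so there is $j$ with
$$m:=2j+2\leq n\quad\text{and}\quad r_j=r_m=:r.$$

Choose $Z\in\Irr(H)$ with $\phi_j(Z)=r\dim Z$, and put $E=T^{\otimes(j+2)}\otimes Z$. By subadditivity, $\phi_m(M)\leq r\dim M$ for every $M$. By \eqref{grow}, equality holds for $M=E$. Subadditivity then forces
\begin{equation}\label{equal}
\phi_m(M)=r\dim M\quad\text{for every subquotient }M\text{ of }E.
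\end{equation}

As $\phi_j(Z)>0$, there is a nonzero map $T^{\otimes j}\otimes Y\to Z$. By \eqref{adj} it gives an embedding $Y\hookrightarrow T^{\otimes j}\otimes Z$. In the same way $\pi$ gives $X\hookrightarrow T\otimes Y$. Therefore $T\otimes X\hookrightarrow E$. By \eqref{equal}, $\phi_m$ is additive on
$$0\to\ker\pi\to T\otimes X\to Y\to0,$$
and hence so is each of its terms. The term $U=\kk$ says that $\Hom_H(Y,T\otimes X)\to\Hom_H(Y,Y)$ is onto. So $\pi$ splits.

Thus every irreducible quotient of $T\otimes X$ splits off, and $T\otimes X$ is completely reducible for all $X\in\Irr(H)$. Finally, let $W\in\Irr(H)$ and let $X$ be an irreducible quotient of $V\otimes W$. Then $W\hookrightarrow{}^*V\otimes X\cong V^*\otimes X$. So $V\otimes W\hookrightarrow T\otimes X$ is completely reducible.
\end{proof}

\subsection{The ideal $\ft(H)$}
Let $\cS\subseteq\Irr(H)$ be the set of left tensor-reducible irreducible modules, let $\cS^*$ be the set of their duals $U^*$, and put $\ft=\ft(H)$. Clearly $\kk\in\cS$, and a tensor product of two members of $\cS$ is a direct sum of members of $\cS$. The first lemma is of a familiar kind; compare \cite{PQ}.

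\begin{lemma}\label{hopf}
$\ft$ is a Hopf ideal, and $S(\ft)=\ft$.
\end{lemma}
\begin{proof}
The algebra $H/\ft\otimes H/\ft$ acts faithfully on the family of spaces $U\otimes U'$ with $U,U'\in\cS$, and $\Delta(\ft)$ kills them. So $\ft$ is a bi-ideal.

Let $D\subseteq H$ be a finite-dimensional subcoalgebra, and let $\rho:H\to\End U$ be the representation on some $U\in\cS$. The maps vanishing on $D\cap\ft$ form a unital subalgebra of the finite-dimensional convolution algebra $\Hom(D,\End U)$. This subalgebra contains $\rho|_D$, and therefore its inverse $\rho S|_D$. Hence $S(\ft)\subseteq\ft$. The same argument for $H^{\mathrm{cop}}$ gives $S^{-1}(\ft)\subseteq\ft$.
\end{proof}

So \S\ref{charts} applies to the Hopf algebra $B=H/\ft$, and both $\cS$ and $\cS^*$ are dense in $\Omega=\Irr(B)$.

\begin{lemma}\label{generic}
\begin{itemize}
\item[(a)] Let $X\in\Irr(H)$. Then $U\otimes X$ is completely reducible for all $U$ in a dense open subset of $\Omega$.
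\item[(b)] Let $W\in\Omega$ and let $\Omega_\fa$ be dense. For all $U$ in a dense open subset of $\Omega$, every irreducible submodule of $U\otimes W$ belongs to $\Omega_\fa$.
\end{itemize}
\end{lemma}
\begin{proof}
By Lemma \ref{chart}(a), it is enough to obtain each property on a suitable shrinking of an arbitrary chart $\Omega_z$.

(a) The coproduct gives an algebra map $H\to B_z\otimes\End X$. Let $A$ be the $R$-span of its image. After shrinking, the subalgebra $A$ is a free direct summand, of rank $m$ say. Then $A(U)$ is the image of $H$ in $\End(U\otimes X)$. So $U\otimes X$ is completely reducible exactly when $A(U)$ is semisimple.

The multiplications on $\kk^m$ that admit a nonzero ideal of square zero form a Zariski closed set, since Grassmannians are complete. The structure constants of $A$ lie in $R$. The chart contains some $U_0\in\cS$, and $A(U_0)$ is semisimple. Hence some equation of that closed set, evaluated on the structure constants, is a nonzero element of $R$. Invert it.

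(b) Let $B$ act on the free $R$-module $P=B_z\otimes W$ through the coproduct. This action is $R$-linear. Put $P_0=\{p\in P\mid\fa p=0\}$. Apply Lemma \ref{chart}(b) to the functionals $p\mapsto\lambda(ap)$, where $a\in\fa$ and $\lambda\in\Hom_R(P,R)$. After shrinking, $P_0$ is a direct summand of $P$, and $P_0(U)$ is the subspace killed by $\fa$ in
$$P(U)=\End U\otimes W\cong(U\otimes W)^{\oplus\dim U}.$$
It remains to show that $P_0=0$.

Suppose not. Clearing denominators, we find $p\in B\otimes W$ whose image is a nonzero element of $P_0$. Since $z$ kills the kernel of $B\to B_z$, the element $(z\otimes1)p\in B\otimes W$ is nonzero and is killed by $\fa$. But $B\otimes W$ is a free $B$-module, because $B$ is a Hopf algebra. So $\fa b=0$ for some nonzero $b\in B$. In a module $U\in\Omega_\fa$, the vectors killed by $\fa$ form a proper submodule, so $bU=0$. This contradicts the density of $\Omega_\fa$.
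\end{proof}

\begin{proposition}\label{closed}
$\cS=\Omega$.
\end{proposition}
\begin{proof}
We claim that a module $W\in\Omega$ belongs to $\cS$ if $U^*\otimes W$ is completely reducible for every $U\in\cS$.

Fix $X\in\Irr(H)$, and let $\Omega_\fa$ be the dense open set given by Lemma \ref{generic}(a). By Lemma \ref{generic}(b) and the density of $\cS^*$, there is $U\in\cS$ such that $U^*\otimes W$ is a direct sum of members of $\Omega_\fa$. Then $U^*\otimes W\otimes X$ is completely reducible. As $U$ is left tensor-reducible, the embedding
$$W\otimes X\hookrightarrow U\otimes(U^*\otimes W\otimes X)$$
shows that $W\otimes X$ is completely reducible. This proves the claim.

For $V\in\cS$ the claim applies to $W=V^*$, because $U^*\otimes V^*\cong(V\otimes U)^*$. Hence $\cS^*\subseteq\cS$. But then every $W\in\Omega$ satisfies the hypothesis of the claim.
\end{proof}

\subsection{Proof of Theorem \ref{A}}
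(a) Proposition \ref{closed} is the equivalence of (ii) and (iv). Since $S(\ft)=\ft$, condition (iv) holds for $V$ if and only if it holds for $V^*$. As (iii) for $V$ is (ii) for $V^*$, conditions (i)--(iv) are equivalent and are invariant under duality. They therefore imply (v), which implies (vi). Proposition \ref{max} gives (vi) $\Rightarrow$ (ii).

(b) The first sentence follows from Lemma \ref{hopf} and (a). If $H/I$ has the Chevalley property, then every member of $\Irr(H/I)$ satisfies (v), and hence (iv). Conversely, if they all satisfy (iv), they are all tensor-reducible. \qed

\begin{remark}
Suppose that $\chi\otimes V\cong V$ for $(\dim V)^2$ distinct characters $\chi$ of $H$, as happens for the maximally stable modules of \cite{MWY}. By \eqref{adj}, $V\otimes V^*$ is the direct sum of these characters, so (v) holds. Thus the first assertion of \cite[Theorem 0.1(b)]{HQWZ} is valid in the generality of Theorem \ref{A}.
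\end{remark}

\section{Module-finite Hopf algebras and discriminant ideals}\label{s3}

Let $(H,C)$ satisfy (FinHopf). Then $H$ is noetherian, affine and PI, so its antipode is bijective \cite[Corollary 2]{Sk06} and Theorem \ref{A} applies. The tensor product of an $H_g$-module and an $H_h$-module is an $H_{gh}$-module. Duality exchanges $\Irr(H_g)$ and $\Irr(H_{g^{-1}})$, so $\Sd(g)=\Sd(g^{-1})$.

\subsection{Proof of Theorem \ref{B}}
The following count is a variant of those in \cite{HMQW,HQWZ}.

\begin{lemma}\label{count}
Let $V\in\Irr(H_g)$, and suppose that $V\otimes W$ is completely reducible for all $W\in\Irr(H_h)$. Then $\Sd(h)\leq\Sd(gh)$. Equality holds if and only if $V^*\otimes X$ is completely reducible for all $X\in\Irr(H_{gh})$.
\end{lemma}
\begin{proof}
Let $W$ range over $\Irr(H_h)$ and $X$ over $\Irr(H_{gh})$. Write $\operatorname{top}M$ for the largest completely reducible quotient of $M$. By \eqref{adj},
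\begin{align*}
\dim V\cdot\Sd(h)&=\sum_{W,X}\dim W\cdot\dim X\cdot\dim\Hom_H(X,V\otimes W)\\
&=\sum_X\dim X\cdot\dim\operatorname{top}(V^*\otimes X)\leq\dim V\cdot\Sd(gh).
\end{align*}
Both assertions follow.
\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
(a) If $V$ is tensor-reducible, so is $V^*$, and Lemma \ref{count} gives
\begin{equation}\label{inv}
\Sd(gh)=\Sd(h)\quad\text{for all }h.
\end{equation}
Hence (i) implies (ii). It implies (iii) by Theorem \ref{A}.

Assume (ii). Then equality holds in Lemma \ref{count} for $h=e$. So $V^*\otimes V\otimes-$ preserves completely reducible $H_e$-modules, and all tensor powers of $V^*\otimes V$ are completely reducible. By Lemma \ref{bidual}, $V^*\otimes V\cong V^*\otimes V^{**}$. Theorem \ref{A} shows that $V^*$, and hence $V$, is tensor-reducible.

Assume (iii), and put $T=V\otimes V^*$. The sets $\Sigma_0\subseteq\dots\subseteq\Sigma_s$ of irreducible summands of the powers $T^{\otimes j}$ are nonempty subsets of $\Irr(H_e)$. So $\Sigma_j=\Sigma_{j+1}$ for some $j<s$. Then $T\otimes-$ preserves direct sums of members of $\Sigma_j$. Thus all powers of $T$ are completely reducible, and Theorem \ref{A} gives (i).

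(b) Tensor-reducible modules are closed under tensor products, direct summands and duals, so $\mathcal{T}$ is a subgroup. By Theorem \ref{A}(a)(iv), it is the support of the finitely generated $C$-module $H/\ft(H)$, so it is closed. For $g\in\mathcal{T}$ we have \eqref{inv}, and also $\Sd(hg)=\Sd(g^{-1}h^{-1})=\Sd(h)$.

(c) Every irreducible $H_e$-module satisfies Theorem \ref{A}(a)(v), so it is tensor-reducible over $H$. Hence the second condition in (a)(ii) holds for every $V$. Lemma \ref{count} now gives $\Sd(e)\leq\Sd(g)$ for all $g$, so $\mathcal{V}_\ell=\mathcal{V}_{\Sd(e)+1}$. Condition (a)(ii) therefore reduces to $g\in\mathcal{V}_\ell$. Finally, if the $H_e$-module $V\otimes V^*$ is completely reducible, then so are all its tensor powers.
\end{proof}

\subsection{Quantum groups at roots of unity and finite groups}
Let $\fg$ be a complex simple Lie algebra. Let $\epsilon$ be a primitive $l$-th root of unity, where $l\geq3$ is odd, and prime to $3$ in type $G_2$. The De Concini--Kac algebra $\mathcal{U}_\epsilon(\fg)$ satisfies (FinHopf). Its identity fiber is the small quantum group $\mathfrak{u}=\mathfrak{u}_\epsilon(\fg)$, in which $K_i^l=1$ \cite[Chapter III.6]{BG}.

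\begin{proposition}\label{DK}
An irreducible $\mathcal{U}_\epsilon(\fg)$-module is left (or right) tensor-reducible if and only if it is one-dimensional.
\end{proposition}
\begin{proof}
The Hopf algebra $\mathfrak{u}/\ft(\mathfrak{u})$ is semisimple, so it has $S^2=\mathrm{id}$ by Larson--Radford \cite{LR}. Now $S^2$ multiplies $E_i$ and $F_i$ by scalars $\epsilon^{\pm2d_i}\neq1$, where $d_i\in\{1,2,3\}$. So $E_i$ and $F_i$ vanish in this quotient. The commutator relation gives $K_i^2=1$, whence $K_i=1$. Thus $\mathfrak{u}/\ft(\mathfrak{u})=\CC$.

If $V$ is left or right tensor-reducible, Theorem \ref{A} shows that $V\otimes V^*$ is a tensor-reducible $\mathfrak{u}$-module. It is therefore trivial, and $(\dim V)^2=\dim\End_{\mathcal{U}_\epsilon(\fg)}V=1$. The converse is clear.
\end{proof}

\begin{example}\label{ex1}
Let $\operatorname{char}\kk=p>2$, $H=\kk\mathrm{SL}_2(\mathbb{F}_p)$ and $C=\kk\{\pm1\}$. The irreducible modules are $L_1,\dots,L_p$, with $\dim L_d=d$. The identity fiber carries those with $d$ odd, so $s=(p+1)/2$. The module $V=L_2$ is self-dual, and $V\otimes L_d\cong L_{d-1}\oplus L_{d+1}$ for $2\leq d\leq p-1$. Hence $(V\otimes V^*)^{\otimes(s-1)}\cong V^{\otimes(p-1)}$ is completely reducible.

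However, $V\otimes L_p$ is projective and lies in the other fiber, which has no projective irreducible module. So $V$ is not tensor-reducible, and $s$ cannot be replaced by $s-1$ in Theorem \ref{B}. Also $\Sd(-1)<\Sd(1)$, so the second condition in Theorem \ref{B}(a)(ii) cannot be omitted.
\end{example}

\begin{example}\label{ex2}
Let $l=3$ and $H=\mathfrak{u}_\epsilon(\mathfrak{sl}_3)$. Let $C$ be generated by the central group-like element $K_1K_2^2$, so that $\operatorname{maxSpec}C=\{1,\epsilon,\epsilon^2\}$. The irreducible modules are the $L(a,b)$ with $0\leq a,b\leq2$. Each is a quotient of the corresponding Weyl module, and the Steinberg module $L(2,2)$ has dimension $27$ \cite{Lu,APW}.

The module $L(a,b)$ lies over $\epsilon^{a+2b}$. So $\Sd(1)\geq27^2$. The fiber at $\epsilon$ carries $L(1,0)$, $L(0,2)$ and $L(2,1)$, and therefore
$$\Sd(\epsilon^2)=\Sd(\epsilon)\leq3^2+6^2+15^2<27^2.$$
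Thus $\mathcal{V}_\ell=\{\epsilon,\epsilon^2\}$ is not a subgroup. By \eqref{inv}, $\mathcal{T}=\{1\}$ is disjoint from it.
\end{example}

\section{A counterexample in unbounded dimension}\label{s4}

In this section $\kk=\CC$. Put
$$F=\operatorname{diag}(2/3,\,2/3,\,-1/3),\qquad\text{so that}\quad\tr F=1,\quad\tr F^{-1}=0.$$
Bichon \cite{Bi} observed that the vanishing of one of these traces obstructs cosemisimplicity of his universal Hopf algebra $H(F)$. We need modules rather than comodules, and we must keep all powers of $V\otimes V^*$ completely reducible.

\subsection{A fiber functor for $\mathrm{OSp}(1|2)$}
Let $G$ be the connected supergroup $\mathrm{OSp}(1|2)$. Its even subgroup is $G_0=\mathrm{SL}_2$. Its Lie superalgebra $\fg=\fg_0\oplus\fg_1$ has $\dim\fg_1=2$ and $[\fg_1,\fg_1]=\fg_0$. Let $\cD$ be the category of finite-dimensional representations on which $-1\in G_0$ acts as the parity operator.

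We use the following known facts; see \cite[\S5]{KOK}. The symmetric tensor category $\cD$ is semisimple. It is generated by the commutative algebra $\Lambda=\mathcal{O}(G/G_0)$, an exterior algebra on two odd generators $\xi,\eta$. There is an invariant functional $\psi$ on $\Lambda$ with $\psi(1)=1$ and $\psi(\xi\eta)\neq0$, which makes $\Lambda$ a Frobenius algebra.

Write $\mu$ and $\delta$ for the product and coproduct of a Frobenius algebra. For $\Lambda$, the map $\mu\delta$ is multiplication by $(2\xi\eta+\eta\xi-\xi\eta)/\psi(\xi\eta)=0$. The algebra $M_3=M_3(\CC)$ with the functional $\psi_F(a)=\tr(Fa)$ is also Frobenius, with $\delta(1)=\sum e_{ij}F^{-1}\otimes e_{ji}$. It satisfies $\psi_F(1)=1$ and $\mu\delta=\tr(F^{-1})\,\mathrm{id}=0$ as well.

The description of $\cD$ by noncrossing partitions in the next proof is close to that of \cite[\S5]{KOK}.

\begin{lemma}\label{fiber}
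There is a linear monoidal functor $\omega$ from $\cD$ to vector spaces that sends the Frobenius algebra $(\Lambda,\psi)$ to $(M_3,\psi_F)$.
\end{lemma}
\begin{proof}
Let $\mathcal{N}$ be the linear monoidal category freely generated by a Frobenius algebra $(A,\psi)$ subject to $\psi(1)=1$ and $\mu\delta=0$. It has monoidal functors with $A\mapsto\Lambda$ and $A\mapsto M_3$. It suffices to show that the first is fully faithful, for then $\cD$ is the additive idempotent completion of $\mathcal{N}$. Since $A$ is self-dual, we need only consider the spaces $\Hom(A^{\otimes n},\mathbf{1})$ with $n\geq1$, together with the case $n=0$, where both sides are $\CC$.

By the planar spider theorem \cite[\S2]{MaR}, a connected planar diagram equals a standard one, with one factor $\mu\delta$ for each bounded region. So $\Hom(A^{\otimes n},\mathbf{1})$ is spanned by the morphisms $\psi_p$, where $p$ is a noncrossing partition of $\{1,\dots,n\}$. Here $\psi_p$ multiplies the factors in each block and applies $\psi$. The number of such $p$ is the Catalan number $c_n$. On the other hand, $\Lambda$ has $\mathrm{SL}_2$-character $2+t+t^{-1}$. Self-duality and Frobenius reciprocity give
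$$\dim\Hom_G(\Lambda^{\otimes n},\CC)=\dim\Hom_{G_0}(\Lambda^{\otimes(n-1)},\CC)=\binom{2n-2}{n-1}-\binom{2n-2}{n+1}=c_n.$$
It remains to show that the $\psi_p$ are linearly independent on $\Lambda^{\otimes n}$.

For a noncrossing partition $q$, form a tensor $t_q$ by placing $\xi$ at the minimum of each block and $\eta$ at its maximum. Singletons receive $\xi\eta$, and all other positions receive $1$. Then $\psi_p(t_q)\neq0$ exactly when each block of $p$ receives either no generator, or exactly one $\xi$ and one $\eta$. In particular $\psi_q(t_q)\neq0$.

If $\psi_p(t_q)\neq0$, then $p$ has at least as many blocks as $q$. If the numbers of blocks agree, then $w(p)\geq w(q)$, where $w$ is the sum of $\max-\min$ over the blocks. Equality forces $p$ and $q$ to have the same minima and the same maxima, and for noncrossing partitions this means $p=q$. So the matrix $(\psi_p(t_q))$ is triangular with nonzero diagonal.
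\end{proof}

\begin{lemma}\label{act}
There is a cosemisimple Hopf algebra $L$ with bijective antipode, and an $L$-module algebra structure on $M_3$, with the following properties. The functional $\psi_F$ is invariant, all tensor powers of $M_3$ are completely reducible, and the only $L$-stable right ideals are $0$ and $M_3$.
\end{lemma}
\begin{proof}
By Tannaka reconstruction \cite[\S5.4]{EGNO}, $\omega$ identifies $\cD$ with the category of finite-dimensional comodules over a cosemisimple Hopf algebra $K$. The symmetry of $\cD$ gives a cotriangular form $r$ on $K$. The radical of $r$ is a Hopf ideal, and $r$ descends to a nondegenerate cotriangular form on the quotient $\overline K$ \cite[Proposition 2.1]{Ge}. We claim that $\overline K=K$.

Finite-dimensional $\overline K$-comodules form a symmetric tensor category in which the lengths of tensor powers grow at most exponentially. By Deligne's theorem \cite{De}, it has a super fiber functor, and the super fiber functor on $\cD$ is unique up to isomorphism. So the functor from $\cD$ to this category is restriction along a supergroup map $G'\to G$. This map is a closed embedding, since $K\to\overline K$ is onto.

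The kernel of $\Lambda\to\mathcal{O}(G'/G'_0)$ is a proper ideal of $\Lambda$ in the category of $\overline K$-comodules. The forgetful functor of that category takes it to a proper ideal of $M_3$, so it is zero. As $\dim\mathcal{O}(G'/G'_0)=2^{\dim\fg'_1}$, we get $\fg'_1=\fg_1$. Hence $G'=G$, and the claim follows.

Let $L=K^{\mathrm{op}}$ act on $K$-comodules by $x\cdot m=\sum m_{(0)}r(m_{(1)},x)$. This is compatible with tensor products. Since $r$ is nondegenerate, the $L$-submodules are exactly the subcomodules. This gives the first two properties. An $L$-stable right ideal of $M_3$ comes from a right ideal of $\Lambda$ in $\cD$. That ideal is two-sided because $\Lambda$ is commutative, so its image is $0$ or $M_3$.
\end{proof}

\subsection{Proof of Theorem \ref{C}}
For each simple subcoalgebra $D$ of $L$, the convolution algebra $\Hom(D,M_3)$ is a matrix algebra. The action of $L$ and the counit give two algebra maps from $M_3$ into it, which are conjugate by the Skolem--Noether theorem. So there is $u\in\Hom(L,M_3)$, with convolution inverse $\bar u$, such that
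$$x\cdot a=\sum u(x_{(1)})\,a\,\bar u(x_{(2)})\qquad(x\in L,\ a\in M_3).$$
Invariance of $\psi_F$ says that $\sum\bar u(x_{(2)})Fu(x_{(1)})=\varepsilon(x)F$. Hence $\bar u$ and $FuF^{-1}$ are mutually inverse in $\Hom(L^{\mathrm{cop}},M_3)$. Here a one-sided inverse is two-sided, because this algebra is a product of matrix algebras.

Let $H$ be the free Hopf algebra with bijective antipode on the coalgebra $L$ \cite{Sch}. It is generated by the images of linear maps $\iota_i:L\to H$ for $i\in\mathbb{Z}$, where $\iota_0$ is a coalgebra map and $S\iota_i=\iota_{i+1}$. Its defining relations say that $\iota_i$ and $\iota_{i+1}$ are mutually inverse, in $\Hom(L,H)$ for even $i$ and in $\Hom(L^{\mathrm{cop}},H)$ for odd $i$. So the formulas
$$\rho\iota_{2i}=F^iuF^{-i},\qquad\rho\iota_{2i+1}=F^i\bar uF^{-i}$$
define a representation $\rho$ of $H$ on $V=\CC^3$, and $\rho(S^2h)=F\rho(h)F^{-1}$.

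There is a surjective Hopf algebra map $H\to L$ sending $\iota_i(x)$ to $S^i(x)$. The action of $H$ on $V\otimes V^*=M_3$ is the pullback of the action of $L$. Indeed, the two agree on $\iota_0(L)$, and hence on all generators by uniqueness of inverses. By Lemma \ref{act}, all tensor powers of $V\otimes V^*$ are completely reducible. A submodule $V'\subseteq V$ gives a stable right ideal $V'\otimes V^*$, so $V$ is irreducible.

Finally, identify $V^*\otimes V$ with $M_3$. The action becomes $h\cdot b=\sum\rho(h_{(2)})\,b\,\rho(Sh_{(1)})$, and the surjection $V^*\otimes V\to\CC$ becomes the trace. The space of invariants is isomorphic to $\Hom_H(V^{**},V)$, so it has dimension at most one. It contains $F^{-1}$, because
$$h\cdot F^{-1}=F^{-1}\sum\rho\big(S^2(h_{(2)})S(h_{(1)})\big)=\varepsilon(h)F^{-1}.$$
Since $\tr F^{-1}=0$, the surjection does not split. Thus $V^*\otimes V$ is not completely reducible. \qed

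\end{document}
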